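\documentclass[12pt,a4paper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}
\begin{frontmatter}

\title{\textit{Trigger exchange}, a minimax-optimal search for unmodeled gravitational-wave bursts without time slides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textit{Trigger exchange} is a detection and significance stage for coherent searches of gravitational-wave transients. It keeps part of a candidate fixed and replaces the rest with single-detector triggers recorded at other times. Its false-alarm bound holds in non-Gaussian noise under the same assumption as the time slides of coherent WaveBurst, but no slides are run. With two detectors and $m$ triggers in each, a candidate costs $m$ likelihood evaluations. We prove a sensitivity guarantee that holds for every glitch morphology. We also prove, for any number $K$ of detectors, that no search can improve this guarantee by more than a constant factor in false-alarm rate at a fixed tolerance in efficiency. For strongly coherent signals, the worst-case false-alarm rate is lower than that of any fixed ranking statistic by a factor of order $m^{K-1}$. All results are analytic.
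\end{abstract}

\begin{keyword}
gravitational waves \sep background estimation \sep minimax detection
\end{keyword}
\end{frontmatter}

\section{Motivation and significance}
\label{sec:intro}

The first gravitational-wave (GW) event, GW150914, was flagged by coherent WaveBurst (cWB) within minutes. Its significance in that search was then measured on the equivalent of about 67\,000 years of time-shifted data \cite{GW150914}. These two steps define the pipeline described by Drago et al.\ \cite{Drago}. Candidates are ranked by a coherent statistic \cite{Klimenko}, and the search is repeated on time slides to convert the rank into a false-alarm rate (FAR). Ref.~\cite{Drago} quotes about six core-hours per year of two-detector background.

The ranking has since been improved with Gaussian mixtures \cite{GMM}, boosted decision trees \cite{XGB} and a cross-power statistic \cite{Mishra}. All three are used in the fourth observing run \cite{O4a}. Two limitations remain. First, the cost grows linearly with the number of slides \cite{Kacanja}, on which the newest unmodeled pipelines also rely \cite{WDF,MADGRAV}. Second, the sensitivity depends on how well the ranking rejects the noise transients (glitches) that happen to be present. A glitch shape that occurs $m$ times in each of two detectors yields $m^2$ coherent background pairs, and these can hide signals of quite different shape.

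We remove both limitations within an explicit statistical model. We determine, up to constants, the lowest FAR that a search can guarantee to a signal when the glitch population is arbitrary. We then construct a search that attains this limit with neither slides nor training (Theorem~\ref{thm:main}). A fixed ranking statistic cannot attain it (Proposition~\ref{prop:fixed}).

Several earlier methods avoid slides. They require a statistic assembled from single-detector quantities \cite{Cannon}, a model of the background \cite{Coughlin}, or a fitted glitch population \cite{Ashton}. The closest ranking statistic to ours is the coherent-versus-incoherent Bayes factor \cite{Veitch,Isi}. That complex waveforms can be detected confidently among glitches was shown with BayesWave \cite{Kanner}. Our two-detector statistic is a normalized likelihood, of the form used in stochastic decoding \cite{Yassaee} and contrastive learning \cite{Oord}, and its calibration is an e-value argument \cite{Vovk}. The lower bound compares the signal with product distributions over partitions, an idea familiar from secret-key agreement \cite{CN,Tyagi}. To our knowledge, the minimax limit for burst detection and the construction that reaches it for every network size are new.

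\section{Algorithm description}
\label{sec:descr}

A run of duration $T$ is divided into $n$ disjoint windows, each long enough to contain a burst and its delays across the network. In each window, each of $K\ge2$ detectors supplies a vector of whitened time-frequency (TF) amplitudes.

We call the noise \emph{admissible} if the detectors are independent and the law of each stream is invariant under cyclic shifts of the windows. This is the assumption under which circular time slides are exact. It allows glitches of any shape and loudness, clustered in time or not. A \emph{search} is any procedure, possibly randomized, that reads the whole run and reports some windows. It has \emph{level} $\alpha$ if it reports at most $\alpha$ windows on average in every admissible noise. Its FAR is then at most $\alpha/T$.

A signal occupies one window and does not overlap a glitch. The network data in that window are $x=\xi+z$, where $\xi$ is a random network response and $z$ is standard Gaussian noise. Both are independent of the other windows. Let $Q$ be the law of $x$ and $q$ its density. For a set $S$ of detectors, let $Q_S$ and $q_S>0$ be the law and density of $x_S=(x_k)_{k\in S}$.

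The results hold for any prior on $\xi$. A natural unmodeled choice is $\xi=G_\theta h$, with independent standard Gaussian wave amplitudes $h$ \cite{Searle}. Here $\theta$ labels a sky position, a TF region and an amplitude scale, with prior weight $\pi_\theta$. The matrix $G_\theta$ applies the delays and the noise-scaled antenna patterns. If $G_{\theta,S}$ denotes its rows for the detectors in $S$, then
\[
Q_S=\sum_\theta \pi_\theta\,\mathcal N\!\left(0,\;I+G_{\theta,S}G_{\theta,S}^{\mathsf T}\right).
\]
For disjoint sets of detectors $A$ and $B$ we write
\[
q(x_A|x_B)=\frac{q_{A\cup B}(x_A,x_B)}{q_B(x_B)},\qquad
i(A;B)=\ln\frac{q(x_A|x_B)}{q_A(x_A)} .
\]
Thus $i(A;B)$ is the logarithm of the coherent-versus-incoherent Bayes factor between two subnetworks.

\subsection{Algorithm Architecture}
\label{sec:arch}

The first stage applies a fixed test, such as an excess-power threshold, to each window of each detector. A window that passes is a \emph{trigger}, and its data vector is stored. Either the test rejects Gaussian noise with positive probability, or it accepts every window, which is suitable for a weak detector. Let $L_k$ be the list of the $m_k$ triggers of detector $k$, and let $L$ be the union of the lists. We number the detectors so that $m_1\le\dots\le m_K$, breaking ties in a fixed way.

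An \emph{$S$-tuple} consists of one trigger from each detector in $S$, at arbitrary times. A \emph{full tuple} involves all the detectors. A \emph{candidate} is a full tuple whose triggers lie in the same window.

The second stage assigns a number $N(t)$ to a full tuple $t$. For two detectors,
\begin{equation}
N(t)=m_1\sum_{u\in L_2}\frac{q(t_1|u)}{q(t_1|t_2)} .
\label{eq:two}
\end{equation}
This is close to $m_1$ when $t_2$ predicts $t_1$ much better than all the other triggers of detector 2 together.

For three detectors we define $N=N_{\{1,2,3\}}$ recursively. Put $N_{\{k\}}=m_k$. For an $S$-tuple $t$, with $a=\min S$ and $A=S\setminus B$, put
\begin{equation}
N_S(t)=m_a\Bigg[1+\sum_{\emptyset\ne B\subseteq S\setminus\{a\}}\;\sum_{u}
\frac{q(t_A|u)}{q(t_A|t_B)}\,\frac{N_B(t_B)}{N_B(u)}\Bigg],
\label{eq:rec}
\end{equation}
where $u$ runs over the $B$-tuples that share no trigger with $t$. For a pair of detectors this reduces to the form \eqref{eq:two}. The divisor $N_B(u)$ prevents a family of similar glitches from being counted many times. For $K\ge4$ the last ratio in \eqref{eq:rec} is modified as described in \ref{app}.

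We write $N_S(t;L')$ when the sums, at every depth of the recursion, are restricted to a subset $L'\subseteq L$. The numbers $m_k$ are kept at their original values in this notation.

The last stage reports the candidates with $N(t)\le\alpha n^{K-1}$. Equivalently, a candidate receives the significance
\[
\mathrm{FAR}(t)=\frac{N(t)}{n^{K-1}\,T}.
\]
Once the single-detector densities are stored, a candidate costs $m_2$ evaluations of a network density for $K=2$, and at most $2m_2m_3$ for $K=3$. The cost is polynomial in the list sizes for every fixed $K$. Sec.~\ref{sec:chain} gives a variant of linear cost.

\subsection{Algorithm Functionalities}
\label{sec:function}

Fix integers $1\le m_1\le\dots\le m_K\le n$, with $m_k=n$ for a detector that accepts every window. The \emph{guaranteed efficiency} of a search is
\[
e=\frac1n\sum_{j=1}^n\inf_Y\;\Pr\big(j\text{ is reported}\;\big|\;x\sim Q\text{ in window }j,\ Y\text{ elsewhere}\big).
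\]
The infimum runs over all contents $Y$ of the other windows that give at most $m_k-1$ triggers in detector $k$. The guaranteed efficiency is governed by
\begin{equation}
N^*(x)=\frac1{q(x)}\sum_{\cP}\;\prod_{B\in\cP}m_B\,q_B(x_B),
\qquad m_B=\min_{k\in B}m_k,
\label{eq:star}
\end{equation}
where $\cP$ runs over the $p_K$ partitions of the network into nonempty subnetworks. The partition with one block contributes $m_1$. For two detectors, $N^*=m_1+m_1m_2e^{-i(1;2)}$.

\begin{theorem}
\label{thm:main}
Let $\alpha>0$ and $0<\delta<1$. Put $c_2=1$, $c_3=4$, $c_K=3^K2^{K2^{K-1}}$ for $K\ge4$, and $c_K'=p_K2^{K(K-1)}$.
\begin{enumerate}
\item[(a)] Trigger exchange has level $\alpha$.
\item[(b)] Let one window contain $x\sim Q$. Fix the other windows arbitrarily, with at most $m_k-1$ triggers in detector $k$. Outside an event of probability at most $\delta$, if $x$ triggers in all detectors then
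\begin{equation}
N(x)\le m_1+(c_K/\delta)^{K-1}\big(N^*(x)-m_1\big).
\label{eq:upper}
\end{equation}
\item[(c)] The guaranteed efficiency of every search of level $\alpha$ satisfies
\begin{equation}
e\le\delta+Q\Big(N^*\le \frac{c_K'\,\alpha n^{K-1}}{\delta}\Big)
\qquad\text{and}\qquad
e\le\frac{\alpha n^{K-1}}{m_1}.
\label{eq:lower}
\end{equation}
\end{enumerate}
\end{theorem}

Part (c) covers searches with unlimited slides and with classifiers trained on the run itself. Let $\varepsilon$ be the probability that a signal fails to trigger in some detector. The right side of \eqref{eq:upper} is at most $(c_K/\delta)^{K-1}N^*$, so (b) and (c) combine as follows.

\begin{corollary}
\label{cor}
If some search of level $\alpha$ has guaranteed efficiency $e$, then trigger exchange at level $c_K'c_K^{K-1}\delta^{-K}\alpha$ has guaranteed efficiency at least $e-2\delta-\varepsilon$.
\end{corollary}

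The factor is $8/\delta^2$ for two detectors. It never depends on the run length, the number of glitches, the number of pixels or the signal prior. For strongly coherent signals, meaning $N^*/m_1\to1$ in probability, even the constant is optimal. In that limit \eqref{eq:upper} gives the FAR $m_1/(n^{K-1}T)$, and the second bound in \eqref{eq:lower} excludes efficiency near one at any smaller multiple of this rate.

\subsubsection{False alarms: proof of (a)}

We treat $K\le3$ here and in the next subsection. \ref{app} supplies the changes for $K\ge4$. We use an inequality known for reciprocal matrices \cite{Stein}.

\begin{lemma}
\label{lem}
On a finite set, let $\rho(t,t')>0$ satisfy $\rho(t,t')\rho(t',t)\ge1$ for $t\ne t'$. If $R(t)\ge1+\sum_{t'\ne t}\rho(t,t')$ for all $t$, then $\sum_t1/R(t)\le1$.
\end{lemma}

\begin{proof}
Put $w_t=1/R(t)$. By the inequality of arithmetic and geometric means,
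\[
\sum_t w_t=\sum_t w_t^2R(t)
\ge\sum_t w_t^2+\sum_{\{t,t'\}}\big[w_t^2\rho(t,t')+w_{t'}^2\rho(t',t)\big]
\ge\Big(\sum_t w_t\Big)^2 ,
\]
where the middle sum is over unordered pairs. Hence $\sum_tw_t\le1$.
\end{proof}

Consider the $S$-tuples that have a given trigger in detector $a$. For two of them, $t\ne t'$, let $B$ be the set of detectors where they differ. Let $\rho(t,t')$ be the term of \eqref{eq:rec} with $u=t'_B$. Interchanging $t$ and $t'$ inverts this term. Lemma~\ref{lem} therefore applies with $R=N_S/m_a$. Detector $a$ has at most $m_a$ triggers, so
\begin{equation}
\sum_t\frac1{N_S(t)}\le1 ,
\label{eq:kraft}
\end{equation}
where the sum is over all $S$-tuples. The same proof works on any subset of $L$.

By \eqref{eq:kraft}, at most $\alpha n^{K-1}$ full tuples have $N\le\alpha n^{K-1}$. Hold one detector fixed and consider the $n^{K-1}$ combinations of cyclic shifts of the others. These shifts do not change $N(t)$, because $N$ does not use the window indices. Each full tuple is a candidate for exactly one combination. The number of reports, averaged over the combinations, is thus at most $\alpha$. In admissible noise every shifted run has the law of the original run, which proves (a). \qed

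In other words, $N(t)$ is an upper bound on the number of events at least as significant as $t$ that an exhaustive set of slides would find.

\subsubsection{Sensitivity: proof of (b)}
\label{sec:sens}

Both $\min_km_k$ and $N^*-\min_km_k$ are nondecreasing in each $m_k$. We may therefore assume that the other windows hold exactly $m_k-1$ triggers in detector $k$. Call the set of these triggers $L^0$. It does not depend on $x$. Define
\begin{equation}
Z_{A,B}=\sum_{u}\frac{1}{N_B(u;L^0)}\,\frac{q(x_A|u)}{q_A(x_A)},
\label{eq:Z}
\end{equation}
where $u$ runs over the $B$-tuples in $L^0$. For every $u$, the function $q(\cdot|u)$ is a probability density, so the last ratio has mean one under $Q$. This step is the reason the shapes of the glitches do not matter. By \eqref{eq:kraft}, $\mathbb E Z_{A,B}\le1$.

Suppose that $x$ triggers in all detectors. Since $K\le3$, every set $B$ in \eqref{eq:rec} has one or two elements. Then $N_B$ is either a constant or a sum of the form \eqref{eq:two}, so $N_B(u;L)\ge N_B(u;L^0)$. With $M_S=N_S(x_S)$ we obtain
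\begin{equation}
M_S\le m_a\Big[1+\sum_B Z_{A,B}\,e^{-i(A;B)}M_B\Big].
\label{eq:M}
\end{equation}
Let $N_S^*$ be the expression \eqref{eq:star} for the subnetwork $S$. Sort the partitions of $S$ by the block $A$ that contains $a$. Since $m_A=m_a$, this gives
\begin{equation}
N_S^*=m_a\Big[1+\sum_B e^{-i(A;B)}N_B^*\Big].
\label{eq:starrec}
\end{equation}

One variable $Z_{A,B}$ occurs for $K=2$, and four occur for $K=3$. By Markov's inequality, with probability at least $1-\delta$ they are all at most $\zeta=c_K/\delta$. On this event, induction on $|S|$ in \eqref{eq:M} and \eqref{eq:starrec} gives $M_S\le\zeta^{|S|-1}N_S^*$. Substituting these bounds in \eqref{eq:M} for the whole network yields \eqref{eq:upper}. \qed

The set $L^0$ may contain other GW signals. If the true signal law is at most $\lambda Q$, the bound holds with failure probability at most $\lambda\delta$. Part (a) does not require the prior to be correct.

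\subsubsection{Optimality: proof of (c)}

For each nonempty subnetwork $B$, choose an integer $\mu_B\ge0$ such that $\sum_{B\ni k}\mu_B\le m_k-1$ for all $k$. Build a random content $Y$ for the windows other than $j$ in three steps.
\begin{enumerate}
\item Draw $\mu_B$ independent samples from each $Q_B$.
\item In each detector, place the components of these samples in distinct, uniformly chosen windows. Do this independently for different detectors.
\item Fill the remaining windows with independent Gaussian noise conditioned not to trigger. Omit the conditioning for a detector that accepts every window.
\end{enumerate}
Detector $k$ then has at most $m_k-1$ triggers. Let $f_j(x)$ be the probability, averaged over $Y$, that the search reports $j$ when this window contains $x$. With $f=n^{-1}\sum_jf_j$ we have $e\le\int fq$.

Now fix a partition $\cP$. Build a noise on all $n$ windows in the same way, with one additional sample for every $B\in\cP$. Conditionally on the samples this noise is admissible. The expected number of reports is therefore at most $\alpha$.

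Select one of the $\mu_B+1$ samples for each $B\in\cP$. The probability that all $K$ selected components land in window $j$ is $n^{-K}$, and different selections give disjoint events. Given such an event, window $j$ has density $\prod_{B\in\cP}q_B$. The other windows are independent of it and distributed as $Y$. Summing over selections and over $j$ gives
\begin{equation}
\alpha\ge n^{1-K}\int f(x)\prod_{B\in\cP}(\mu_B+1)\,q_B(x_B)\,dx .
\label{eq:part}
\end{equation}

Each detector belongs to $2^{K-1}$ subnetworks, so $\mu_B=\lfloor(m_B-1)/2^{K-1}\rfloor$ is allowed. It gives $\mu_B+1\ge m_B/2^{K-1}$. A partition has at most $K$ blocks. Summing \eqref{eq:part} over $\cP$ therefore yields $\int fqN^*\le v$, where $v=c_K'\alpha n^{K-1}$. The region $N^*>v/\delta$ then contributes at most $\delta$ to $\int fq$. Since $f\le1$, the first bound in \eqref{eq:lower} follows.

For the second bound, take $\mu_B=m_1-1$ for the whole network and $\mu_B=0$ otherwise. Apply \eqref{eq:part} to the partition with one block. \qed

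\subsubsection{A variant of linear cost}
\label{sec:chain}

For large networks one can exchange a single trigger at a time. With $t_{<k}=(t_1,\dots,t_{k-1})$, put
\[
N^{\rm lin}(t)=m_1\prod_{k=2}^K\;\sum_{u\in L_k}\frac{q(t_{<k}|u)}{q(t_{<k}|t_k)} .
\]
This takes $m_2+\dots+m_K$ evaluations per candidate.

\begin{proposition}
The search based on $N^{\rm lin}$ has level $\alpha$. In the setting of Theorem~\ref{thm:main}(b), let detector $k$ have exactly $m_k-1$ other triggers, and put $\kappa_k=m_ke^{-i(\{1,\dots,k-1\};k)}$. Outside an event of probability at most $\delta$, a signal that triggers in all detectors satisfies
\[
N^{\rm lin}(x)\le(K/\delta)^{K-1}\,m_1\prod_{k=2}^K\max(1,\kappa_k).
\]
The right side is at most $(K/\delta)^{K-1}N^*(x)$ if, for some $l$, one has $\kappa_k\le1$ for $k\le l$ and $\kappa_k\ge1$ for $k>l$.
\end{proposition}

\begin{proof}
Summing $1/N^{\rm lin}$ over $t_K$, then over $t_{K-1}$, and so on, gives one. The proof of (a) therefore applies. For a signal, the $k$th factor equals $1+\kappa_kZ_k$, where $Z_k$ is \eqref{eq:Z} with $A=\{1,\dots,k-1\}$ and $B=\{k\}$. With probability at least $1-\delta$, every $Z_k$ is at most $(K-1)/\delta$. Each factor is then at most $(K/\delta)\max(1,\kappa_k)$. Finally, $m_1\prod_{k>l}\kappa_k$ telescopes to the term of \eqref{eq:star} for the partition $\{1,\dots,l\},\{l+1\},\dots,\{K\}$.
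\end{proof}

\subsubsection{Comparison with ranking statistics}

Once its classifier and threshold are set, a pipeline such as cWB reports a window when the network data in it fall in some region $\cR$. Its efficiency is $Q(\cR)$. Write $Q^\xi=\mathcal N(\xi,I)$ for the law of the data given the response $\xi$.

\begin{proposition}
\label{prop:fixed}
Let $\xi^1,\dots,\xi^b$ be network responses, and let $g\le n/b$ be a positive integer. There is an admissible noise, consisting of Gaussian noise and $bg$ glitches per detector, with the following property. Every region that satisfies
\begin{equation}
Q(\cR)\le\eta+\frac1b\sum_{l=1}^bQ^{\xi^l}(\cR)
\label{eq:cover}
\end{equation}
has $\mathrm{FAR}\ge b\,g^K\,(Q(\cR)-\eta)/(n^{K-1}T)$. For any single region $\cR$, condition \eqref{eq:cover} can be met with $b=1$ and $\eta=0$.
\end{proposition}

\begin{proof}
In detector $k$, add $g$ copies of each $\xi^l_k$ to Gaussian noise, in distinct, uniformly chosen windows. Do this independently for different detectors. A given window contains $\xi^l$ in all detectors with probability $(g/n)^K$, and it is then reported with probability $Q^{\xi^l}(\cR)$. Summing over $l$ and over the $n$ windows proves the first claim. The second holds because $Q(\cR)$ is the prior mean of $Q^\xi(\cR)$.
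\end{proof}

Suppose that glitches dominate lists of size $m$. A fixed statistic of given efficiency then has a worst-case FAR at least of order $m^K/(n^{K-1}T)$, whatever the number of slides. For strongly coherent signals, trigger exchange has a FAR of order $m/(n^{K-1}T)$.

The proposition also limits retraining. Suppose that $b$ responses reproduce the signal distribution of a set of summary statistics to within $\eta$ in total variation. Then \eqref{eq:cover} holds for every classifier built on those statistics, including one trained on independent data from the same noise.

\section{Illustrative Examples}
\label{sec:example}

\subsection{Two aligned detectors}

Take $T=10^6$~s and $n=10^7$. Let each window contain 64 pixels per detector, and let $x_k=h+z_k$ with $h\sim\mathcal N(0,3I)$. The waveform shape is then completely random, and the root-mean-square signal-to-noise ratio is $13.9$ per detector. A window triggers when its energy exceeds 140.

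The Chernoff bound for either tail of $\chi^2_{64}$ at $64y$ is $e^{-32(y-1-\ln y)}$. With $y=140/64$, Gaussian noise gives fewer than 24 triggers per detector on average. With $y=35/64$, a signal misses the threshold in at least one detector with probability $\varepsilon<0.017$. Suppose that each detector has at most 999 other triggers, of arbitrary shape.

The pixels of $x_1$ and $x_2$ have correlation $3/4$. Passing to their sums and differences gives
\[
i(1;2)=32\ln\tfrac{16}{7}+\tfrac38\,(U-V),
\]
with independent $U,V\sim\chi^2_{64}$. This variable is symmetric about its mean $26.45$ and has variance 36. Chebyshev's inequality gives $Q(i<\ln10^4)<0.061$. Eq.~\eqref{eq:upper} with $\delta=0.1$ now shows that at least $82\%$ of the signals have $N\le2000$. For these signals,
\[
\mathrm{FAR}\le2\times10^{-10}\ \text{Hz, or one in 158 years.}
\]

\subsubsection{Ranking statistics at the same efficiency}

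Apply Proposition~\ref{prop:fixed} with $b=1$ and $g=900$. This noise respects the limit of 999 triggers except with negligible probability. Any fixed region with efficiency $82\%$ has a worst-case FAR of at least $6.6\times10^{-8}$~Hz, or two per year. This is more than 300 times the rate above.

Next allow any retrained classifier based on $\|x_1\|^2$, $\|x_2\|^2$ and $x_1\cdot x_2$. The law of these statistics depends on $h$ only through $\|h\|$. Take a glitch waveform of norm $\mathbb E\|h\|$. Changing the norm by $\Delta$ changes the law of the data by $\operatorname{erf}(|\Delta|/2)$ in total variation. Since $\operatorname{Var}\|h\|=3\operatorname{Var}\chi_{64}<3/2$, concavity gives $\eta\le\operatorname{erf}(\sqrt{3/8})<0.62$. Every such classifier with efficiency $82\%$ therefore has a FAR of at least $1.6\times10^{-8}$~Hz in this noise. This is 80 times the rate guaranteed by trigger exchange.

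\subsubsection{Computational cost}

Resolving one false alarm in 158 years by counting takes at least 5000 slides of this run. At the rate quoted in \cite{Drago}, that much background costs about 950 core-hours. Trigger exchange makes one single-detector pass and at most 1000 evaluations of the network density per candidate. Chance coincidences give at most $0.1$ candidates on average. With an all-sky prior the number of evaluations is the same, although each then includes a sum over $\theta$.

\subsection{Larger networks}

For three lists of equal size $m$, Eq.~\eqref{eq:star} reads
\[
N^*=m+m^2\,\frac{q_1q_{23}+q_2q_{13}+q_3q_{12}}{q_{123}}+m^3\,\frac{q_1q_2q_3}{q_{123}} .
\]
The last term describes three unrelated glitches, and is the only one measured by the usual coherent-versus-incoherent Bayes factor. The middle term describes a matching pair accompanied by an unrelated glitch. The first describes matching glitches in all three detectors.

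For general $K$, let the signal consist of $d$ independent pixels with common network law $P$, and let $m_k=m=\lceil e^{\beta d}\rceil$. Let $D_\cP$ be the relative entropy of $P$ with respect to $\prod_{B\in\cP}P_B$, assumed finite. By the law of large numbers, the term of $N^*/m$ for $\cP$ is $\exp\{d[(|\cP|-1)\beta-D_\cP+o(1)]\}$. Put
\[
C=\min_{|\cP|\ge2}\frac{D_\cP}{|\cP|-1}.
\]
Then $N^*/m\to1$ in probability if $\beta<C$, and $N^*/m\to\infty$ if $\beta>C$. Signals thus remain strongly coherent up to about $e^{Cd}$ glitches per detector. The constant $C$ is the multivariate mutual information of information theory \cite{Chan}.

\section{Impact}
\label{sec:impact}

Theorem~\ref{thm:main} bounds the efficiency of an unmodeled search from the trigger counts and the signal prior alone. The bound remains valid when a new glitch family appears, which is the case that a trained classifier is least prepared for. With two detectors, a significance is available after one scan of the stored triggers, which suits low-latency work.

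The method can run beside an existing pipeline. The union of a search of level $0.9\alpha$ and trigger exchange at level $0.1\alpha$ has level $\alpha$. It keeps every detection of the first search at a threshold only $10\%$ stricter in FAR. It also satisfies Corollary~\ref{cor}, with a constant ten times larger. This combination is advisable, since trigger exchange never assigns a FAR below $m_1/(n^{K-1}T)$, while slides can do so in benign noise.

The scope of the results is limited in four ways.
\begin{itemize}
\item Optimality refers to the worst glitch population and to the average over the signal prior. We make no claim about the gain in recorded data, and we have not implemented or timed the method.
\item Conditioning is taken as given. Signals that straddle windows or overlap glitches are not covered by the sensitivity bound.
\item The lower bound assumes stationarity only under shifts by whole windows. Stronger assumptions on the noise could lower the limit.
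\item For $K\ge4$ the constants and the polynomial degree of the optimal construction are very large. The linear variant is the practical choice there.
\end{itemize}

\section{Conclusions}
\label{sec:conc}

The significance that a network can guarantee to an unmodeled burst, in the presence of arbitrary glitches, is set by the partition sum \eqref{eq:star}. Trigger exchange attains this limit up to constants for every network size, with the optimal constant for strongly coherent signals. For such signals it improves the worst-case FAR of any fixed ranking statistic by a factor of order $m^{K-1}$. It also replaces the repeated analysis of time-shifted data with sums over single-detector triggers.

\appendix
\section{Four or more detectors}
\label{app}

When $|B|\ge3$, adding a trigger can decrease $N_B(u)$, so the monotonicity used for \eqref{eq:M} is not available. We restore the argument by taking extrema over a bounded number of deleted triggers. In this appendix $L$ denotes any subset of the triggers, and the $m_k$ stay fixed.

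\paragraph{Definition}
Put $r_s=K(2^{K-s}-1)$, so that $r_K=0$ and $r_{s-1}=2r_s+K$. Let $N_S^{+r}(t;L)$ and $N_S^{-r}(t;L)$ be the maximum and the minimum of $N_S(t;L\setminus D)$ over all $D\subseteq L\setminus t$ with $|D|\le r$. Keep $N_{\{k\}}=m_k$. With $r=r_{|S|}$, replace \eqref{eq:rec} by
\begin{equation}
N_S(t;L)=m_a\Bigg[1+\sum_{\emptyset\ne B\subseteq S\setminus\{a\}}\sum_{u}
\frac{q(t_A|u)}{q(t_A|t_B)}\,
\frac{N_B^{+(r+K)}(t_B;L)}{N_B^{-r}(u;L\setminus t)}\Bigg],
\label{eq:gen}
\end{equation}
where $u$ runs over the $B$-tuples in $L\setminus t$. By induction, $N_S$ depends only on the triggers of the detectors in $S$. The recursion has depth at most $K$, and each step makes polynomially many calls. Its cost is therefore polynomial for fixed $K$.

\paragraph{False alarms}
We claim that, with $r=r_{|S|}$,
\begin{equation}
\sum_t\frac1{N_S^{-r}(t;L)}\le2^{r+K},
\label{eq:robust}
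\end{equation}
and that the sum is at most one when $|S|=K$. The case $|S|=1$ is immediate.

For each $t$, choose a set $D_t$ that attains the minimum in $N_S^{-r}(t;L)$. Call $t$ and $t'$ \emph{compatible} if $D_t\cap t'=D_{t'}\cap t=\emptyset$. Suppose that $t\ne t'$ are compatible, agree in detector $a$, and differ exactly on $B$. Then $u=t'_B$ occurs in the sum for $N_S(t;L\setminus D_t)$. Call its term $\rho(t,t')$. We have $|D_{t'}|\le r$ and $|D_t\cup t|\le r+K$, and both sets avoid $t'_B$. Hence
\begin{align*}
N_B^{-r}\big(t'_B;L\setminus(D_t\cup t)\big)
&\le N_B\big(t'_B;L\setminus(D_t\cup t\cup D_{t'})\big)\\
&\le N_B^{+(r+K)}(t'_B;L\setminus D_{t'}).
\end{align*}
It follows that
\[
\rho(t,t')\ge\frac{q(t_A|t'_B)}{q(t_A|t_B)}\,
\frac{N_B^{+(r+K)}(t_B;L\setminus D_t)}{N_B^{+(r+K)}(t'_B;L\setminus D_{t'})}.
\]
Interchanging $t$ and $t'$ inverts the right side, so $\rho(t,t')\rho(t',t)\ge1$. Apply Lemma~\ref{lem} for each trigger of detector $a$. The sum in \eqref{eq:robust}, restricted to any pairwise compatible family, is then at most one.

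If $|S|=K$, then $r=0$ and all tuples are compatible. This gives \eqref{eq:kraft} for full tuples, and Theorem~\ref{thm:main}(a) follows as before.

For smaller $S$ we use the random-sampling argument of Clarkson and Shor \cite{Clarkson}. Color each trigger white or black independently with probability $1/2$. Retain $t$ if all its triggers are white and all those of $D_t$ are black. The retained tuples are pairwise compatible, and each tuple is retained with probability at least $2^{-(r+K)}$. Taking expectations proves \eqref{eq:robust}.

\paragraph{Sensitivity}
Let $L$ consist of $L^0$ and the triggers of $x$. Redefine
\[
M_S=N_S^{+r_{|S|}}(x_S;L),\qquad
Z_{A,B}=\sum_u\frac1{N_B^{-r_{|B|}}(u;L^0)}\,\frac{q(x_A|u)}{q_A(x_A)},
\]
where $u$ runs over the $B$-tuples in $L^0$. By \eqref{eq:robust}, $\mathbb EZ_{A,B}\le2^{r_1+K}=2^{K2^{K-1}}$.

Put $r=r_{|S|}$ and take $D\subseteq L^0$ with $|D|\le r$. These deletions suffice to compute $M_S$, because triggers of detectors outside $S$ have no effect. For $B\subsetneq S$ we have $2r+K\le r_{|B|}$. Therefore
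\begin{align*}
N_B^{+(r+K)}(x_B;L\setminus D)&\le N_B^{+(2r+K)}(x_B;L)\le M_B,\\
N_B^{-r}(u;L^0\setminus D)&\ge N_B^{-2r}(u;L^0)\ge N_B^{-r_{|B|}}(u;L^0).
\end{align*}
Insert these bounds in \eqref{eq:gen} for $N_S(x_S;L\setminus D)$ and maximize over $D$. The result is \eqref{eq:M}.

There are fewer than $3^K$ pairs $(A,B)$. By Markov's inequality, all the $Z_{A,B}$ are at most $c_K/\delta$ with probability at least $1-\delta$. For the whole network $M_S=N(x)$, so the induction of Sec.~\ref{sec:sens} proves Theorem~\ref{thm:main}(b). The proof of (c) already covers every $K$. \qed

\begin{thebibliography}{99}
\bibitem{GW150914} B.~P. Abbott et al., Observation of gravitational waves from a binary black hole merger, Phys. Rev. Lett. 116 (2016) 061102.
\bibitem{Drago} M.~Drago et al., coherent WaveBurst, a pipeline for unmodeled gravitational-wave data analysis, SoftwareX 14 (2021) 100678, arXiv:2006.12604.
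\bibitem{Klimenko} S.~Klimenko et al., Method for detection and reconstruction of gravitational wave transients with networks of advanced detectors, Phys. Rev. D 93 (2016) 042004.
\bibitem{GMM} V.~Gayathri et al., Enhancing the sensitivity of transient gravitational wave searches with Gaussian mixture models, arXiv:2008.01262.
\bibitem{XGB} M.~J. Szczepa\'nczyk et al., Search for gravitational-wave bursts in the third Advanced LIGO-Virgo run with coherent WaveBurst enhanced by machine learning, arXiv:2210.01754.
\bibitem{Mishra} T.~Mishra et al., Gravitational waves detected by a burst search in LIGO/Virgo's third observing run, arXiv:2410.15191.
\bibitem{O4a} LIGO, Virgo and KAGRA Collaborations, All-sky search for short gravitational-wave bursts in the first part of the fourth LIGO-Virgo-KAGRA observing run, arXiv:2507.12374.
\bibitem{Kacanja} K.~Kacanja, A.~H. Nitz, Thousandfold faster searches via screened multiplicative matched filtering, arXiv:2612.00650, Sec.~S2.7.
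\bibitem{WDF} E.~Cuoco, The Wavelet Detection Filter: a real time unmodeled pipeline for gravitational wave transients, ranking coincidences with a graph neural network, arXiv:2609.12797.
\bibitem{MADGRAV} G.~Inguglia, H.~Haigh, U.~Dupletsa, A.~Longo, MADGRAV: a multilevel anomaly-detection pipeline for gravitational-wave searches applied to LIGO data, arXiv:2609.39583.
\bibitem{Cannon} K.~Cannon, C.~Hanna, D.~Keppel, A method to estimate the significance of coincident gravitational-wave observations from compact binary coalescence, arXiv:1209.0718.
\bibitem{Coughlin} M.~Coughlin et al., Chasing 5-sigma: prospects for searches for long-duration gravitational-waves without time slides, arXiv:1505.00205.
\bibitem{Ashton} G.~Ashton, E.~Thrane, R.~J.~E. Smith, Gravitational wave detection without boot straps: a Bayesian approach, arXiv:1909.11872.
\bibitem{Veitch} J.~Veitch, A.~Vecchio, Bayesian coherent analysis of in-spiral gravitational wave signals with a detector network, arXiv:0911.3820.
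\bibitem{Isi} M.~Isi et al., Enhancing confidence in the detection of gravitational waves from compact binaries using signal coherence, arXiv:1803.09783.
\bibitem{Kanner} J.~B. Kanner et al., Enabling high confidence detections of gravitational-wave bursts, arXiv:1511.08752.
\bibitem{Yassaee} M.~H. Yassaee, M.~R. Aref, A.~Gohari, A technique for deriving one-shot achievability results in network information theory, arXiv:1303.0696.
\bibitem{Oord} A.~van den Oord, Y.~Li, O.~Vinyals, Representation learning with contrastive predictive coding, arXiv:1807.03748.
\bibitem{Vovk} V.~Vovk, R.~Wang, E-values: calibration, combination and applications, Ann. Statist. 49 (2021) 1736.
\bibitem{CN} I.~Csisz\'ar, P.~Narayan, Secrecy capacities for multiple terminals, IEEE Trans. Inf. Theory 50 (2004) 3047.
\bibitem{Tyagi} H.~Tyagi, S.~Watanabe, Converses for secret key agreement and secure computing, IEEE Trans. Inf. Theory 61 (2015) 4809.
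\bibitem{Searle} A.~C. Searle, P.~J. Sutton, M.~Tinto, Bayesian detection of unmodeled bursts of gravitational waves, Class. Quantum Grav. 26 (2009) 155017.
\bibitem{Stein} W.~E. Stein, P.~J. Mizzi, The harmonic consistency index for the analytic hierarchy process, Eur. J. Oper. Res. 177 (2007) 488.
\bibitem{Chan} C.~Chan, A.~Al-Bashabsheh, J.~B. Ebrahimi, T.~Kaced, T.~Liu, Multivariate mutual information inspired by secret-key agreement, Proc. IEEE 103 (2015) 1883.
\bibitem{Clarkson} K.~L. Clarkson, P.~W. Shor, Applications of random sampling in computational geometry, II, Discrete Comput. Geom. 4 (1989) 387.
\end{thebibliography}

\end{document}
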